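\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title{A short proof of the asymptotic version of Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konieczny proved that a sequence which is asymptotically automatic in two multiplicatively independent bases is asymptotically invariant under a shift. We obtain this from a short count of residue classes, using neither Cobham's theorem, nor automata, nor Diophantine approximation.
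\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Integers $k,l \geq 2$ are called multiplicatively independent when $\log k/\log l$ is irrational. By a theorem of Cobham \cite{Cobham-1969}, only eventually periodic sequences can be automatic in two such bases; see \cite{AS} for the general theory. A short proof was found by Krebs \cite{Krebs}. There are analogues for substitutions \cite{Durand-1998,Durand-2011}, for lattices with matrix bases \cite{Burnett,ChieraSafer}, and for pairs of automatic sequences that agree on a set of density one \cite{BK}. This note concerns the strengthening of the last result due to Konieczny \cite{Kon}, in which automaticity itself is required to hold only up to sets of density zero.

\subsection{Asymptotic automaticity}
Throughout, $\Omega$ is a finite set, $\NN = \{1,2,\dots\}$ and $\NN_0 = \NN \cup \{0\}$. For $f,f' \colon \NN_0 \to \Omega$ we write $f \simeq f'$, and call the two sequences \emph{asymptotically equal}, when the set on which they differ has density zero. The \emph{$k$-kernel} $\cN_k(f)$ is the family of sequences
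\[
 n \mapsto f(Kn+r), \qquad K \in \{1,k,k^2,\dots\},\quad 0 \leq r < K,
\]
and $f$ is \emph{$k$-automatic} when this family is finite.

\begin{definition}[\cite{Kon}]
A sequence $f \colon \NN_0 \to \Omega$ is \emph{asymptotically $k$-automatic} if $\cN_k(f)$ meets only finitely many classes of $\simeq$. It is \emph{asymptotically invariant under shift by $q$} if it is asymptotically equal to $n \mapsto f(n+q)$.
\end{definition}

\subsection{New proofs}
We prove both main results of \cite{Kon} in full.

\begin{alphatheorem}[Konieczny]\label{thm:A}
If $f \colon \NN_0 \to \Omega$ is asymptotically automatic in each of two multiplicatively independent bases $k,l \geq 2$, then there is $q \in \NN$ such that $f$ is asymptotically invariant under shift by $q$.
\end{alphatheorem}

\begin{alphatheorem}[Konieczny]\label{thm:B}
If, in the setting of Theorem \ref{thm:A}, the sequence $f$ is moreover $k$-automatic, then $f \simeq f'$ for some periodic sequence $f'$.
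\end{alphatheorem}

The only earlier proof of Theorem \ref{thm:A} that we know of is the one in \cite{Kon}. It builds auxiliary automatic sequences from the two kernels and applies Cobham's theorem to them. A probabilistic covering argument then spreads the resulting periodicity over a set of density one.

Our argument is direct. Let $K$ be a power of $k$, let $L \geq 2K$ be a power of $l$, and suppose for the moment that they are coprime. Apart from rare exceptions, boundedly many words of length $2K$ appear in $f$ at multiples of $K$, and boundedly many words of length $2L$ appear at multiples of $L$. If one of the short words appears at a positive proportion of the multiples of $K$, then it appears at a positive proportion of all residues modulo $L$. So it has two occurrences a bounded distance apart inside one of the long words, and therefore it has a bounded period. In general, distances are measured in units of $\gcd(K,L)$, and multiplicative independence serves only to make $K/\gcd(K,L)$ large.

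The closest earlier argument is that of Krebs \cite{Krebs}, from which we take the idea of finding local periods by comparing overlapping blocks in the two bases. Krebs chooses $K/L$ close to $1$ by Dirichlet's theorem, obtains periods that are multiples of $K-L$, and glues them with a lemma of Fine--Wilf type. Counting residues makes both the approximation and the gluing unnecessary. The count says nothing about words that appear with density zero, so it does not reprove Cobham's theorem, but such words are irrelevant to Theorem \ref{thm:A}. Frequencies of words were used earlier, in a different way, to prove Cobham-type theorems for primitive substitutions \cite{Durand-1998}.

Our deduction of Theorem \ref{thm:B} from Theorem \ref{thm:A} follows the irrational rotation argument of \cite{Kon}, with Lemma \ref{lem:blocks} replacing the facts about automatic sequences quoted there. It needs Kronecker's theorem: for irrational $\theta$, the points $j\theta$ ($j \in \NN$) are dense in $\RR/\ZZ$ \cite[Thm.\ 439]{HW}. No other outside result is used in this note.

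\section{Preliminaries}

\subsection{Density}
Intervals $[a,b)$ are understood as sets of integers. The upper density of $A \subseteq \NN_0$ is
\[
 \bar d(A) = \limsup_{N \to \infty} \frac{\abs{A \cap [0,N)}}{N},
\]
and $A$ is \emph{null} if $\bar d(A) = 0$. A statement holds for \emph{almost all} $n \in A$ if the elements of $A$ for which it fails form a null set. Since $\bar d$ is subadditive, finite unions of null sets are null.

For real $\theta > 0$ and $s \in \NN_0$, the map $n \mapsto \floor{\theta n}+s$ grows linearly and has fibres of bounded size. Hence, preimages of null sets under this map are null. We may thus substitute $\floor{\theta n}+s$ for $n$ in any statement that holds for almost all $n$, and we do so freely.

\subsection{Words}
Letters of a word are indexed from $0$, and $f[a,b)$ stands for the word $f(a)f(a+1)\cdots f(b-1)$. A word $u$ has \emph{period} $p \in \NN$ if $u_{j+p} = u_j$ whenever both sides are defined. Positive multiples of a period are again periods. We say that $u$ \emph{occurs in $v$ at position $i$} if $v_{i+j} = u_j$ for all $0 \leq j < \abs{u}$. If $u$ occurs in $v$ at both $i$ and $i+p$, then $u$ has period $p$, because $u_{j+p} = v_{i+p+j} = u_j$.

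The next lemma restates the hypothesis in terms of blocks. For automatic sequences it is classical (cf.\ \cite{Cobham-1972}), and a similar partition is used in \cite{Kon}. What matters is that the partition does not depend on $K$, although the exceptional set may.

\begin{lemma}\label{lem:blocks}
Let $f \colon \NN_0 \to \Omega$ be asymptotically $k$-automatic. There is a finite partition $\cA$ of $\NN_0$ such that for each cell $A \in \cA$ and each power $K$ of $k$ there is a word $u \in \Omega^{2K}$ with
\[
 f[Kn,Kn+2K) = u \quad \text{for almost all } n \in A.
\]
If $f$ is $k$-automatic, the same holds with ``all'' in place of ``almost all''.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_e$ represent the classes of $\cN_k(f)/{\simeq}$, and partition $\NN_0$ according to the value of $(f_i(n),f_i(n+1))_{i=1}^e \in \Omega^{2e}$. Given $K$, for each $r \in [0,K)$ there is an index $i$ such that
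\[
 f(Kn+r) = f_i(n) \quad\text{and}\quad f(Kn+K+r) = f_i(n+1)
\]
for almost all $n$. The right-hand sides are constant on each cell, which gives the first claim. If $f$ is $k$-automatic, let $f_1,\dots,f_e$ list the entire kernel instead; then there are no exceptional $n$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\cA$ and $\cB$ be the partitions given by Lemma \ref{lem:blocks} in bases $k$ and $l$. Since $\cA$ is finite, we can fix $M \in \NN$ such that
\begin{equation}\label{eq:M}
 \bar d(A) > 2\abs{\cB}/M \quad \text{for every non-null } A \in \cA.
\end{equation}
To each power $K$ of $k$ attach the power $L$ of $l$ with $2 \leq L/K < 2l$. By multiplicative independence, distinct $K$ give distinct fractions $L/K$. These fractions lie in a bounded interval, so their reduced denominators $K/\gcd(K,L)$ are unbounded. Fix $K$ and $L$ for which the denominator is at least $M!$, and put
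\[
 g := \gcd(K,L), \qquad q := M!\,g \leq K.
\]
Let $u_A \in \Omega^{2K}$ ($A \in \cA$) and $v_B \in \Omega^{2L}$ ($B \in \cB$) be the corresponding words from Lemma \ref{lem:blocks}.

We claim that if $u_A$ does not have period $q$, then $A$ is null. Fix such a cell $A$. For $B \in \cB$, let $R_B$ be the set of multiples of $g$ in $[0,L)$ at which $u_A$ occurs in $v_B$. None of $g,2g,\dots,Mg$ is a period of $u_A$, since they all divide $q$. Thus, distinct elements of $R_B$ are more than $Mg$ apart. As $Mg \leq L$, this gives
\begin{equation}\label{eq:R}
 \abs{R_B} \leq \ceil{\frac{L}{Mg}} \leq \frac{2L}{Mg}.
\end{equation}

For $n \in \NN_0$, write $Kn = Lm+r$ with $m = \floor{Kn/L}$, so that $r$ is a multiple of $g$ in $[0,L)$. Since $2K \leq L$, the word $f[Kn,Kn+2K)$ occurs in $f[Lm,Lm+2L)$ at position $r$. For almost all $n \in A$, the first word is $u_A$ and the second is one of the $v_B$, whence
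\[
 Kn \bmod L \in \bigcup_{B \in \cB} R_B.
\]
The value of $Kn \bmod L$ determines $n$ modulo $L/g$. Hence, apart from a null set, $A$ is covered by at most $\sum_B \abs{R_B}$ residue classes modulo $L/g$, and \eqref{eq:R} yields
\[
 \bar d(A) \leq \frac{g}{L}\sum_{B \in \cB} \abs{R_B} \leq \frac{2\abs{\cB}}{M}.
\]
By \eqref{eq:M}, $A$ is null, as claimed.

It follows that $f[Kn,Kn+2K)$ has period $q$ for almost all $n$. For such $n$ we have $f(x+q) = f(x)$ for every $x \in [Kn,Kn+K)$, because $q \leq K$. Therefore $f(x+q) = f(x)$ for almost all $x \in \NN_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $q$ from Theorem \ref{thm:A}, fix $r \in [0,q)$ and put $h(n) := f(qn+r)$. Then $h(n+1) = h(n)$ for almost all $n$. Since $r$ is arbitrary, it is enough to prove that $h$ is asymptotically equal to a constant.

We first find dilations that preserve $h$. If $N > r$ is a power of $l$, then $h(Nn) = f'(qn)$ for all $n$, where $f' \in \cN_l(f)$ is given by $f'(n) = f(Nn+r)$. So the sequences $n \mapsto h(Nn)$ fall into finitely many classes of $\simeq$, and there are powers $L$ and $\lambda > 1$ of $l$ with $h(\lambda L n) = h(Ln)$ for almost all $n$. For each $s \in [0,L)$ and almost all $n$, we then have
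\[
 h(\lambda(Ln+s)) = h(\lambda Ln) = h(Ln) = h(Ln+s).
\]
Thus $h(\lambda n) = h(n)$ for almost all $n$, and by iteration, for each $j \in \NN$,
\begin{equation}\label{eq:lambda}
 h(\lambda^j n) = h(n) \quad \text{for almost all } n.
\end{equation}
Since $\cN_k(f)$ is finite, the same pigeonhole argument gives powers $K \geq q$ and $\kappa > 1$ of $k$ with
\begin{equation}\label{eq:kappa}
 h(\kappa K n) = h(Kn) \quad \text{for all } n.
\end{equation}

Next, we find intervals on which $h$ is constant. Take the partition from the last part of Lemma \ref{lem:blocks}. Its null cells cannot cover $q\NN$, so there is $m \in \NN$ such that $qm$ lies in a non-null cell $A$. Let $\alpha \in \NN_0$ and $N = \kappa^\alpha K$. The word $f[Nn,Nn+2N)$ has period $q$ for almost all $n$, by the choice of $q$, and it is the same word for all $n \in A$. Hence it has period $q$ for $n = qm$. As $r < N$, it follows that $h(n) = h(Nm)$ whenever $Nm \leq n < N(m+1/q)$. By \eqref{eq:kappa}, $h(Nm)$ equals $c := h(Km)$ for every $\alpha$. Writing $\varepsilon := \log_\kappa(1+1/(qm))$ and using braces for the fractional part, we obtain
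\begin{equation}\label{eq:const}
 h(n) = c \quad \text{for all } n \geq Km \text{ with } \Big\{\log_\kappa \frac{n}{Km}\Big\} < \varepsilon.
\end{equation}

Finally, $\log_\kappa \lambda$ is irrational, so by Kronecker's theorem there is $J \in \NN$ such that the points $j \log_\kappa \lambda$ ($1 \leq j \leq J$) meet every arc of length $\varepsilon$ in $\RR/\ZZ$. By \eqref{eq:const}, for every $n \geq Km$ at least one of $h(\lambda n),\dots,h(\lambda^J n)$ equals $c$. By \eqref{eq:lambda}, for almost all $n$ each of them equals $h(n)$. Hence $h(n) = c$ for almost all $n$.
\end{proof}

\begin{thebibliography}{Cob72}

\bibitem[AS03]{AS}
J.-P. Allouche and J. Shallit.
\emph{Automatic Sequences: Theory, Applications, Generalizations}.
Cambridge University Press, 2003.

\bibitem[BK20]{BK}
J. Byszewski and J. Konieczny.
A density version of Cobham's theorem.
\emph{Acta Arith.}, 192:235--247, 2020.

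\bibitem[Bur26]{Burnett}
L. Burnett.
Generalizing Cobham's theorem to $F$-automata.
arXiv:2611.36743, 2026.

\bibitem[Cob69]{Cobham-1969}
A. Cobham.
On the base-dependence of sets of numbers recognizable by finite automata.
\emph{Math. Systems Theory}, 3:186--192, 1969.

\bibitem[Cob72]{Cobham-1972}
A. Cobham.
Uniform tag sequences.
\emph{Math. Systems Theory}, 6:164--192, 1972.

\bibitem[CS26]{ChieraSafer}
F. L. Chiera and T. Safer.
Cobham's theorem for expanding similarities.
arXiv:2612.36991, 2026.

\bibitem[Dur98]{Durand-1998}
F. Durand.
A generalization of Cobham's theorem.
\emph{Theory Comput. Syst.}, 31:169--185, 1998.

\bibitem[Dur11]{Durand-2011}
F. Durand.
Cobham's theorem for substitutions.
\emph{J. Eur. Math. Soc.}, 13:1799--1814, 2011.

\bibitem[HW08]{HW}
G. H. Hardy and E. M. Wright.
\emph{An Introduction to the Theory of Numbers}.
Oxford University Press, sixth edition, 2008.

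\bibitem[Kon22]{Kon}
J. Konieczny.
An asymptotic version of Cobham's theorem.
arXiv:2209.09588, 2022.

\bibitem[Kre18]{Krebs}
T. J. P. Krebs.
A more reasonable proof of Cobham's theorem.
arXiv:1801.06704, 2018.

\end{thebibliography}

\end{document}
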